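\documentclass{ws-mpla}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}

\begin{document}

\title{ASYMMETRIC EMBEDDING IN BRANE COSMOLOGY\\
WITHOUT HOMOGENEITY AND ISOTROPY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Shtanov, Viznyuk and Granda obtained the cosmological equation for a brane with
induced curvature joining $N$ bulk spaces, assuming that the brane and all its
extrinsic curvatures are homogeneous and isotropic. We remove this assumption.
For arbitrary matter, arbitrary Einstein bulk spaces and arbitrary signatures of
the extra dimension, we show that their equation holds pointwise, with an error
quadratic in the anisotropy of the bulk Weyl tensors and of matter. The estimate
requires two unequal bulk spaces, bounded extrinsic curvatures and an explicit
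nondegeneracy condition. Its order is optimal, and it fails for the
$Z_2$-symmetric brane. We then consider several partial cases, including the
general inhomogeneous solution for bulk spaces of constant curvature.
\end{abstract}

\ccode{PACS Nos.: 04.50.-h, 98.80.Jk}

\section{Introduction}

A brane need not have the same bulk space on its two sides, and it may even be
the common boundary of more than two of them.\cite{FS} Asymmetry of this kind
leads to new expansion histories,\cite{CGP,SSST} and the stability of the
corresponding vacua has been examined in Ref.~\refcite{KPS}. Junctions of many
spaces have recently been taken up again, mostly in connection with
holography.\cite{SPL,GM,CKMMP}

For a brane with induced curvature joining $N$ five-dimensional spaces,
Shtanov, Viznyuk and Granda\cite{SVG} derived the cosmological equation
\begin{equation} \label{svg}
m^2 \chi = \frac{\rho + \sigma}{3} + \sum_{I=1}^N \zeta_I M_I^3
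\left[ \epsilon_I \left( \chi - \frac{\Lambda_I}{6} - U_I \right) \right]^{1/2} ,
\end{equation}
with $\chi = H^2 + \kappa/a^2$ and $U_I = C_I/a^4$. Here $m$ and $\sigma$ are
the Planck mass and tension of the brane, and $M_I$ and $\Lambda_I$ are the bulk
Planck masses and cosmological constants. The sign $\epsilon_I$ is $+1$ for a
spacelike and $-1$ for a timelike extra dimension, and $\zeta_I = \pm 1$ labels
the branches. The derivation takes the induced metric, the matter and each of
the $N$ extrinsic curvatures to be homogeneous and isotropic.

Less is known without these assumptions. For a $Z_2$-symmetric brane with
$m = 0$, the junction condition gives the extrinsic curvature directly, and an
exactly anti-de~Sitter bulk excludes a perfect fluid of inhomogeneous
density.\cite{SMS} Covariant equations for two different sides were obtained in
Refs.~\refcite{BCMU}--\refcite{YS} for $m = 0$ and in Ref.~\refcite{GeMa} for
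$m \ne 0$. Conformally flat inhomogeneous branes were studied by means of a
metric ansatz in Ref.~\refcite{inhom}. As far as we know, the validity of
Eq.~(\ref{svg}) away from symmetric configurations has not been established. The
difficulty is that the junction condition fixes only one linear combination of
the extrinsic curvatures and, for $m \ne 0$, involves the intrinsic curvature as
well. Indeed, we will see that a $Z_2$-symmetric brane can violate
Eq.~(\ref{svg}) even when the bulk is flat and the matter is a perfect fluid.

In this letter, we show that asymmetry of the embedding removes this difficulty.
The quantities $\chi$ and $U_I$ can be defined for any observer on any brane. If
two of the bulk spaces differ, then, outside an explicit exceptional set,
Eq.~(\ref{svg}) holds up to terms of order $\delta^2$. Here $\delta$ measures
the anisotropy of the bulk Weyl tensors and of matter at the point in question.
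We do not assume that the solution is close to a Friedmann--Robertson--Walker
(FRW) one, and we need no bounds on derivatives of the curvature.

Our algebraic tool is a version of the theorem of do~Carmo and
Dajczer.\cite{dCD} It says that a Riemannian manifold of dimension $n \ge 4$
which is a hypersurface in two spaces of different constant curvature has a
principal curvature of multiplicity at least $n - 1$ (see Ref.~\refcite{CT} for
Lorentzian ambient spaces). We need it for an indefinite induced metric, where
the extrinsic curvature may not be diagonalizable, and so we include a proof.
What makes it applicable to bulk spaces with Weyl curvature is that dark
radiation of any magnitude can be absorbed into an auxiliary metric.

In the next section, we write the junction equations for an arbitrary observer.
We then solve the Gauss equations, derive the estimate, and discuss partial
cases. All considerations are local, and all fields are smooth.

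\section{A multivolume junction without symmetry}

We use the theory and the conventions of Ref.~\refcite{SVG}. The brane, with
Lorentzian metric $h_{ab}$, bounds $N \ge 2$ spaces satisfying
${\mathcal G}^I_{ab} + \Lambda_I g^I_{ab} = 0$. Its extrinsic curvatures
$K^I_{ab}$, taken with respect to the inner normals $n_I^a$, obey
\begin{equation} \label{brane}
m^2 G_{ab} + \sigma h_{ab} - \tau_{ab} = \sum_I \epsilon_I M_I^3
\left( K^I_{ab} - h_{ab} h^{cd} K^I_{cd} \right) ,
\end{equation}
where $\tau_{ab}$ is the stress--energy tensor of matter. For symmetric tensors,
we write
\begin{equation}
(A \wedge B)_{abcd} = \tfrac12 \left( A_{ac} B_{bd} + A_{bd} B_{ac}
- A_{ad} B_{bc} - A_{bc} B_{ad} \right) .
\end{equation}
The Gauss equations for the Riemann tensor of the brane are then
\begin{equation} \label{gauss}
{\rm Riem} = \lambda_I \, h \wedge h + W_I + \epsilon_I K_I \wedge K_I \, ,
\qquad \lambda_I \equiv \Lambda_I / 6 \, ,
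\end{equation}
where $W_I$ is the tangential part of the bulk Weyl tensor, and $K_I$ always
denotes the tensor $K^I_{ab}$ rather than its trace.

Take any point of the brane and any unit timelike vector $u^a$ there, and
complete it to an orthonormal frame with indices $0$ and $i,j,\ldots = 1,2,3$.
The symbol $|\cdot|$ denotes the Euclidean norm of the frame components, and a
circle denotes the traceless part of a $3 \times 3$ matrix. We define
\begin{equation} \label{chiU}
\chi = \tfrac13 G_{00} \, , \qquad U_I = \tfrac16 W^I_{ijij} \, , \qquad
\mu_I = \lambda_I + U_I \, , \qquad \nu_I = \lambda_I - U_I \, .
\end{equation}
For a comoving observer in the solutions of Ref.~\refcite{SVG}, the first two
quantities are $H^2 + \kappa/a^2$ and $C_I/a^4$. Since the five-dimensional Weyl
tensor is traceless, we also have $W^I_{0i0i} = 3 U_I$. Separating the
rotationally invariant parts, we therefore write
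\begin{equation}
W_I = U_I \, h \wedge (h + 4uu) + w_I \, , \qquad
\tau = (\rho + p)\, uu + p\, h + \pi \, ,
\end{equation}
where $\rho = \tau_{00}$ and $p = \tau_{ii}/3$. The tensor $\pi$ contains the
energy flux and the anisotropic stress. With a unit of mass fixed once and for
all, our measure of anisotropy is
\begin{equation}
\delta = |\pi| + \sum_I |w_I| \, .
\end{equation}

We split the extrinsic curvatures as
\begin{equation}
K^I_{00} = - \alpha_I \, , \qquad K^I_{0i} = v^I_i \, , \qquad
K^I_{ij} = k^I_{ij} = \beta_I \delta_{ij} + (k_I^\circ)_{ij} \, ,
\end{equation}
and introduce the matrices ${\mathcal E}_{ij} = - R_{0i0j}$ and
$\Omega_{ij} = \frac14 e_{ikl} e_{jmn} R_{klmn}$, where $e_{ijk}$ is the
Levi-Civita symbol. Multiples of the unit matrix are written as numbers.
Equation (\ref{gauss}) becomes
\begin{align}
\Omega &= \mu_I + \epsilon_I \adj k_I + O(\delta) \, , \label{g1} \\
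{\mathcal E} &= \nu_I + \epsilon_I \left( \alpha_I k_I + v_I v_I \right)
+ O(\delta) \, , \label{g2} \\
R_{0ijk} &= \epsilon_I \left( v^I_j k^I_{ik} - v^I_k k^I_{ij} \right)
+ O(\delta) \, . \label{g3}
\end{align}
The remainders are components of $w_I$, and the one in (\ref{g1}) is traceless.
The adjugate matrix is
\begin{equation} \label{adj}
\adj k = \beta^2 - \beta k^\circ + (k^\circ)^2 - \tfrac12 |k^\circ|^2 \, .
\end{equation}
The Einstein tensor has components $G_{00} = \tr \Omega$, $G_{0i} = R_{0jij}$
and $G_{ij} = {\mathcal E}_{ij} - \Omega_{ij} - \delta_{ij} \tr {\mathcal E}$,
so that Eq.~(\ref{brane}) is equivalent to
\begin{align}
3 m^2 \chi - \rho - \sigma &= 3 \sum_I \epsilon_I M_I^3 \beta_I \, ,
\label{j0} \\
m^2 G_{0i} - \pi_{0i} &= \sum_I \epsilon_I M_I^3 v^I_i \, , \label{j1} \\
m^2 \left( {\mathcal E}^\circ - \Omega^\circ \right)_{ij} - \pi_{ij} &=
\sum_I \epsilon_I M_I^3 (k_I^\circ)_{ij} \, , \label{j2} \\
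p - \sigma + m^2 \left( \chi + \tfrac23 \tr {\mathcal E} \right) &=
\sum_I \epsilon_I M_I^3 \left( \alpha_I + 2 \beta_I \right) . \label{j3}
\end{align}

The trace of (\ref{g1}) gives
$\beta_I^2 = \epsilon_I (\chi - \mu_I) + |k_I^\circ|^2/6$. Substituting this
into (\ref{j0}), and denoting the sign of $\epsilon_I \beta_I$ by $\zeta_I$, we
obtain the exact relation
\begin{equation} \label{exact}
m^2 \chi = \frac{\rho + \sigma}{3} + \sum_I \zeta_I M_I^3
\left[ \epsilon_I \left( \chi - \frac{\Lambda_I}{6} - U_I \right) + s_I
\right]^{1/2} , \qquad s_I = \tfrac16 |k_I^\circ|^2 \, .
\end{equation}
It holds for every solution and every observer. To make use of it, we have to
control the $N$ nonnegative quantities $s_I$.

\section{Solution of the Gauss equations}
\label{sec:algebra}

Let $\tilde h$ be a nondegenerate metric of any signature on a four-dimensional
vector space. Taking traces, one sees that the map $Y \mapsto \tilde h \wedge Y$
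is injective. We need two further facts about symmetric tensors.

\medskip\noindent
(A) {\em If $\epsilon_1 K_1 \wedge K_1 - \epsilon_2 K_2 \wedge K_2 =
d\, \tilde h \wedge \tilde h$ with $d \ne 0$, then
$K_1 \wedge K_1 = \tilde h \wedge Y$ for some $Y$.}
\medskip

To see this, raise indices with $\tilde h$ and regard curvature tensors as
operators on bivectors, so that $\tilde h \wedge \tilde h$ is the identity. The
operator $K \wedge K$ is self-adjoint, and it multiplies the exterior product of
two bivectors by $\det K$. Hence $(K \wedge K) * (K \wedge K) = (\det K)\, *$,
where $*$ is the Hodge operator. This is a familiar condition for embedding
class one.\cite{exact} For $T = \epsilon_1 K_1 \wedge K_1$, both $T * T$ and
$(T - d) * (T - d)$ are thus multiples of $*$, and so is $T * {} + {} * T$. The
Weyl and scalar parts of $T$ commute with $*$, while its traceless Ricci part
anticommutes with it. The Weyl part is therefore a multiple of the identity.
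Being traceless, it vanishes, which proves (A).

\medskip\noindent
(B) {\em If $K \wedge K = \tilde h \wedge Y$, then $K = \xi \tilde h + L$ with
$\xi$ real and $\rank L \le 1$.}
\medskip

For a positive-definite metric, this is the classical criterion of Cartan and
Schouten. In general, take independent vectors $x$ and $y$, and let $z$ and $z'$
span their orthogonal complement. Then
$(K \wedge K)(x,y,z,z') = (\tilde h \wedge Y)(x,y,z,z') = 0$. The forms
$\tilde h(\cdot,z)$ and $\tilde h(\cdot,z')$ are coordinates on the quotient by
the plane of $x$ and $y$. Consequently,
\begin{equation} \label{det}
\det (x, y, Kx, Ky) = 0 \quad \mbox{for all } x, y \, .
\end{equation}
If $K$ is not a multiple of the identity, fix $x$ such that $x$ and $Kx$ span a
plane $\Pi$. Let $f_1$ and $f_2$ be independent linear forms vanishing on $\Pi$.
Equation (\ref{det}) says that $f_1(y) f_2(Ky) = f_2(y) f_1(Ky)$ identically in
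$y$. By unique factorization, $f_1(Ky) = \xi f_1(y)$ and $f_2(Ky) = \xi f_2(y)$
for some number $\xi$. So $L = K - \xi$ takes values in $\Pi$, and we can write
$Ly = l_1(y)\, x + l_2(y)\, Kx$. Using (\ref{det}) again, we get
\begin{equation}
0 = \det (y,z,Ly,Lz) = \left[ l_1(y) l_2(z) - l_2(y) l_1(z) \right]
\det (y,z,x,Kx) \, .
\end{equation}
The last factor is a nonzero polynomial in $y$ and $z$. Hence $l_1$ and $l_2$
are linearly dependent, which proves (B).

We now apply these facts to Eq.~(\ref{gauss}) at a point where all $w_I$ vanish.
Suppose that two of the bulk spaces are unequal in the sense that
\begin{equation} \label{asym}
|\lambda_1 - \lambda_2| \ne |U_1 - U_2| \, ,
\end{equation}
that is, $\mu_1 \ne \mu_2$ and $\nu_1 \ne \nu_2$. The asymmetry may come from
the cosmological constants, from the dark radiation, or from both. Define
\begin{equation} \label{aux}
r = \frac{\nu_1 - \nu_2}{\mu_1 - \mu_2} \, , \qquad
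b_I = \nu_I - r \mu_I \, , \qquad
\tilde h = h + (1 - r)\, uu = {\rm diag}\, (-r, 1, 1, 1) \, .
\end{equation}
Since $r \ne 0$, the auxiliary metric $\tilde h$ is nondegenerate. It may be
Lorentzian or Euclidean. Comparing components, we can rewrite Eq.~(\ref{gauss})
as
\begin{equation} \label{gauss2}
{\rm Riem} = \tilde h \wedge \bigl( \mu_I \tilde h - 2 b_I \, uu \bigr)
+ \epsilon_I K_I \wedge K_I \, .
\end{equation}
Because $b_1 = b_2$ and $\mu_1 \ne \mu_2$, statement (A) applies to $K_1$ and
$K_2$. Equation (\ref{gauss2}) then shows that (B) applies to every $K_I$. With
$K_I = \xi_I \tilde h + L_I$ and $L_I \wedge L_I = 0$, we find that the tensor
\begin{equation}
\left( \mu_I + \epsilon_I \xi_I^2 \right) \tilde h
+ 2 \left( \epsilon_I \xi_I L_I - b_I \, uu \right)
\end{equation}
is independent of $I$. The second terms for two values of $I$ differ by a tensor
of rank at most three, which cannot be a nonzero multiple of $\tilde h$. So each
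term is separately independent of $I$. Thus there are a number $X$ and a tensor
$Q$ such that
\begin{equation} \label{structure}
\begin{gathered}
{\rm Riem} = \tilde h \wedge \bigl( X \tilde h + 2 Q \bigr) \, , \qquad
K_I = \xi_I \tilde h + L_I \, , \qquad \rank L_I \le 1 \, , \\
\epsilon_I \xi_I^2 = X - \mu_I \, , \qquad
\epsilon_I \xi_I L_I = Q + b_I \, uu \, .
\end{gathered}
\end{equation}
Equation (\ref{brane}) has not been used in this section.

\section{The case of unequal bulk spaces}

We first identify the exceptional set. For given $U_1, \ldots, U_N$ satisfying
(\ref{asym}), we call a pressure $p$ {\em critical\/} if all $b_I$ have a common
value $b$ and there exist a real $X$ and real nonzero $\xi_I$, with
$\epsilon_I \xi_I^2 = X - \mu_I$, such that
\begin{gather}
\Gamma \equiv \sum_I \frac{M_I^3}{\xi_I} = (1 + r)\, m^2 \, , \label{crit1} \\
p = p_* \equiv \sigma - m^2 \left[ (1 + 2r) X + 2b \right]
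+ (2 + r) \sum_I \epsilon_I M_I^3 \xi_I \, . \label{crit2}
\end{gather}

Equality of the $b_I$ means that the $N$ points $(\lambda_I, U_I)$ lie on a
straight line. For three or more bulk spaces in general position, there are
therefore no critical pressures.

For $\lambda_1 \ne \lambda_2$, there are in any case only finitely many. Indeed,
for each choice of the signs of $\xi_I$, the function $\Gamma(X)$ is algebraic
and analytic on an interval. So (\ref{crit1}) has finitely many roots unless it
holds identically. In the latter case, analytic continuation to $X \to \infty$
gives $(1 + r) m^2 = 0$. Since $r \ne -1$ for $\lambda_1 \ne \lambda_2$, we have
$m = 0$. Then $dp_*/dX = (2 + r) \Gamma/2 = 0$, and only one pressure arises.

We call $(\chi, p, U_1, \ldots, U_N)$ the {\em state\/} seen by the observer. A
state is {\em regular\/} if (\ref{asym}) holds, $p$ is not critical, and
$\chi \ne \mu_I$ for all $I$. The last condition says that no radicand in
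(\ref{svg}) vanishes.

Consider first a regular state with $\delta = 0$, so that (\ref{structure})
holds. In components,
\begin{equation} \label{comp}
\begin{gathered}
\Omega_{ij} = (X + Q_{ll})\, \delta_{ij} - Q_{ij} \, , \qquad
{\mathcal E}_{ij} = (rX - Q_{00})\, \delta_{ij} + r Q_{ij} \, , \\
G_{0i} = 2 Q_{0i} \, , \qquad \chi = X + \tfrac23 Q_{ll} \, .
\end{gathered}
\end{equation}
If some $\xi_I$ were zero, we would have $Q = - b_I uu$ and $\chi = X = \mu_I$.
Hence all $\xi_I$ are nonzero, and $\epsilon_I L_I = (Q + b_I uu)/\xi_I$.
Equations (\ref{j1}) and (\ref{j2}) reduce to
\begin{equation} \label{aniso}
\left( 2 m^2 - \Gamma \right) Q_{0i} = 0 \, , \qquad
\left[ (1 + r)\, m^2 - \Gamma \right] Q^\circ = 0 \, ,
\end{equation}
where $Q^\circ$ refers to the spatial block. If all $b_I$ equal $b$ and
(\ref{crit1}) holds, the terms with $Q_{ll}$ cancel in Eq.~(\ref{j3}), which
becomes
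\begin{equation} \label{press}
p = p_* + \left( 2 m^2 - \Gamma \right) \left( Q_{00} + b \right) .
\end{equation}

Write $Q + b_1 uu = \pm \ell \ell$, and suppose that the spatial part $\ell_i$
is nonzero. The tensor $\pm \ell\ell + (b_I - b_1) uu$ has rank at most one only
if $b_I = b_1$, so all $b_I$ are equal. Since $Q^\circ \ne 0$, the second
equation in (\ref{aniso}) gives (\ref{crit1}). The first gives
$(2m^2 - \Gamma) \ell_0 = 0$, and then (\ref{press}) shows that $p$ is critical,
contrary to the assumption. Thus $Q \propto uu$, and we conclude that
\begin{equation} \label{zero}
k_I^\circ = 0 \, , \quad v_I = 0 \, , \quad \beta_I = \xi_I \ne 0 \, , \quad
\chi = X \qquad \mbox{for a regular state with } \delta = 0 \, .
\end{equation}

Now let $\delta$ be arbitrary. Fix a compact set ${\mathcal K}$ of regular
states and a number $B > 0$. Consider all solutions of the algebraic equations
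(\ref{brane}) and (\ref{gauss}) with state in ${\mathcal K}$ and $|K_I| \le B$.
We will show that
\begin{equation}
x \equiv \sum_I \left( |k_I^\circ| + |v_I|^2 \right)
\end{equation}
is bounded by a constant multiple of $\delta$.

If it is not, there is a sequence of such solutions with $x > 0$ and
$\delta/x \to 0$. As $x$ is bounded, $\delta \to 0$. Along a subsequence, the
states and the tensors $K_I$ converge, and so do ${\rm Riem}$ and $\tau$, by
(\ref{gauss}) and (\ref{brane}). The limit has $\delta = 0$ and a regular state.
It therefore satisfies (\ref{zero}), and $x \to 0$. Passing to a further
subsequence, we have
\begin{equation} \label{norm}
\frac{k_I^\circ}{x} \to \hat k_I \, , \qquad
\frac{v_I}{\sqrt x} \to \hat v_I \, , \qquad
\sum_I \bigl( |\hat k_I| + |\hat v_I|^2 \bigr) = 1 \, .
\end{equation}
By (\ref{g1})--(\ref{adj}), the quantities $\Omega^\circ/x$,
${\mathcal E}^\circ/x$ and $G_{0i}/(2\sqrt x)$ also have limits $\hat \Omega$,
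$\hat {\mathcal E}$ and $j_i$. For every $I$, they satisfy
\begin{equation} \label{lin}
\hat \Omega = - \epsilon_I \beta_I \hat k_I \, , \qquad
\hat {\mathcal E} = \epsilon_I \bigl[ \alpha_I \hat k_I
+ (\hat v_I \hat v_I)^\circ \bigr] \, , \qquad
j = \epsilon_I \beta_I \hat v_I \, .
\end{equation}
Here and in the rest of this argument, the coefficients refer to the limiting
solution. Dividing (\ref{j1}) by $\sqrt x$ and (\ref{j2}) by $x$, we get
\begin{equation} \label{linj}
\left( 2m^2 - \Gamma \right) j = 0 \, , \qquad
m^2 \bigl( \hat {\mathcal E} - \hat \Omega \bigr) = - \Gamma \hat \Omega \, .
\end{equation}

According to (\ref{structure}), we have $\epsilon_I \beta_I^2 = \chi - \mu_I$
and $\epsilon_I \alpha_I \beta_I = r (\chi - \mu_I) - Q_{00} - b_I$. Eliminating
$\hat k_I$ and $\hat v_I$ from (\ref{lin}), we therefore find
\begin{equation} \label{key}
(\chi - \mu_I) \bigl( \hat {\mathcal E} + r \hat \Omega \bigr)
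- (Q_{00} + b_I)\, \hat \Omega = (jj)^\circ \, .
\end{equation}
The difference of these equations for $I = 1, 2$ gives
$\hat {\mathcal E} = - r \hat \Omega$. Then (\ref{key}) and (\ref{linj}) imply
\begin{equation} \label{last}
(Q_{00} + b_I)\, \hat \Omega = - (jj)^\circ \, , \qquad
\left[ (1 + r)\, m^2 - \Gamma \right] \hat \Omega = 0 \, .
\end{equation}
If $\hat \Omega = 0$, then $j = 0$, and all $\hat k_I$ and $\hat v_I$ vanish, in
contradiction with (\ref{norm}). If $\hat \Omega \ne 0$, then all $b_I$ are
equal and (\ref{crit1}) holds. In addition, either $j = 0$ and $Q_{00} + b = 0$,
or $j \ne 0$ and $\Gamma = 2m^2$. In both cases, (\ref{press}) makes the
limiting pressure critical, which is again a contradiction.

We have thus proved our main result:

\medskip\noindent
{\em Fix the constants of the theory, a compact set ${\mathcal K}$ of regular
states and a number $B > 0$. There is a constant $c$ with the following
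property. At any point of any solution, and for any observer whose state lies in
${\mathcal K}$ and for whom all $|K_I| \le B$, one has
$\sum_I ( |k_I^\circ| + |v_I|^2 ) \le c\, \delta$, and
\begin{equation} \label{main}
m^2 \chi = \frac{\rho + \sigma}{3} + \sum_{I=1}^N \zeta_I M_I^3
\left[ \epsilon_I \left( \chi - \frac{\Lambda_I}{6} - U_I \right) + s_I
\right]^{1/2} , \qquad 0 \le s_I \le \frac{c^2 \delta^2}{6} \, .
\end{equation}
In particular, Eq.~(\ref{svg}) holds exactly wherever $\delta = 0$ and the state
is regular.}
\medskip

Since $|\chi - \mu_I|$ is bounded away from zero on ${\mathcal K}$, the two
sides of (\ref{svg}) differ by $O(\delta^2)$ as $\delta \to 0$. The Weyl tensor
of the brane itself is $O(\delta)$. Indeed, its electric part is proportional to
${\mathcal E}^\circ + \Omega^\circ$, and its magnetic part is the traceless part
of $R_{0ijk}$, to which the terms $\beta_I v_I$ in (\ref{g3}) do not contribute.

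The argument above does not give a value for $c$. We begin the discussion of
partial cases with one in which a value can be found.

\subsection{$\epsilon_I = +1$ and $k_I < 0$}
\label{sec:explicit}

On the normal branch, $\zeta_I = -1$, suppose that the eigenvalues of all $k_I$
are at most $- k_* < 0$, that $|K_I| \le B$, and that $\mu_1 \ne \mu_2$ and
$r \ge -1$. We impose no condition on the pressure.

Consider the three blocks of $K_I \wedge K_I$, namely,
${\sf A}_I = \adj k_I$, ${\sf E}_I = \alpha_I k_I + v_I v_I$ and
${\sf J}_I = k_I [v_I]$, where $[v]$ is the matrix of the vector product with
$v$. Each has norm at most $B^2$. Since $k [v] k = [{\sf A} v]$, the matrix
${\sf E}_I {\sf A}_I - {\sf J}_I^2$ is a multiple of the identity. We subtract
these relations for $I = 1, 2$, use (\ref{g1})--(\ref{g3}) for the differences
of the blocks, and take the traceless part. This gives
$|(\nu_1 - \nu_2) {\sf A}_1^\circ + (\mu_1 - \mu_2) {\sf E}_2^\circ|
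\le 4 B^2 \delta$, and hence
\begin{equation}
|{\mathcal E}^\circ + r \Omega^\circ| \le c_0 \delta \, , \qquad
c_0 = 1 + |r| + \frac{4B^2}{|\mu_1 - \mu_2|} \, .
\end{equation}
Equation (\ref{j2}) now implies
\begin{equation} \label{mono}
\Bigl| (1 + r)\, m^2 \Omega^\circ + \sum_I M_I^3 k_I^\circ \Bigr|
\le \left( 1 + m^2 c_0 \right) \delta \, .
\end{equation}

The eigenvalues of a negative matrix $k$ and of its adjugate satisfy
${\sf A}_i - {\sf A}_j = |k_l| (k_i - k_j)$ for distinct $i$, $j$, $l$. It
follows that $\tr (k_I^\circ {\sf A}_I^\circ) \ge |{\sf A}_I^\circ|^2/B$ and
$|k_I^\circ| \le |{\sf A}_I^\circ|/k_*$. We also have
$|{\sf A}_I^\circ - \Omega^\circ| \le \delta$ and $k_* \le B$. So, whenever
$|\Omega^\circ| \ge 4B\delta/k_*$,
\begin{equation}
\tr \left( k_I^\circ \Omega^\circ \right) \ge |{\sf A}_I^\circ|
\left( \frac{|{\sf A}_I^\circ|}{B} - \frac{\delta}{k_*} \right)
\ge \frac{3 |\Omega^\circ|^2}{8B} \, .
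\end{equation}
In this case, contracting the matrix in (\ref{mono}) with $\Omega^\circ$ bounds
$|\Omega^\circ|$. Combining the two possibilities for $|\Omega^\circ|$, we
obtain
\begin{equation}
\sqrt{6 s_I} \le \frac{\delta}{k_*} \left[ 1 + \frac{4B}{k_*}
+ \frac{1 + m^2 c_0}{(1 + r)\, m^2 + 3 \sum_J M_J^3 / (8B)} \right] .
\end{equation}

\subsection{Isotropic bulk Weyl tensors}
\label{sec:isotropic}

Suppose that there is a unit timelike field $u^a$ such that, at each point of
the brane, the full Weyl tensor of every bulk space is invariant under the
rotations fixing $u^a$ and $n_I^a$. We assume nothing about matter or about
homogeneity. Then $w_I = 0$. The components of the Weyl tensor with one normal
index vanish too, because rotational invariance leaves only a trace part and a
totally antisymmetric part. Thus each $K_I$ is a Codazzi tensor,
$D_{[a} K^I_{b]c} = 0$.

It follows that $K_I \wedge K_I$ satisfies the second Bianchi identity. By
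(\ref{gauss}), so does $h \wedge T_I$, where $T_I = U_I (h + 4uu)$. In four
dimensions, contraction of this identity shows that $T_I$ is a Codazzi tensor as
well. For any tensor $f h + q\, uu$, the components $(ijk)$, $(0ij)$ and $(0i0)$
of the Codazzi equation give
\begin{equation} \label{codazzi}
D_i f = 0 \, , \qquad q\, D_i u_j = - \dot f\, \delta_{ij} \, , \qquad
q\, \dot u_i = - D_i q \, ,
\end{equation}
where the dot stands for $u^a D_a$ (cf.\ Ref.~\refcite{Derdzinski}). If
$q \ne 0$ and $D_i q = 0$, then $u^a$ is geodesic, irrotational and shear-free.
Its expansion rate $H = - \dot f/q$ depends only on the proper time $t$, and
\begin{equation} \label{warped}
h = - dt^2 + a^2(t)\, dl^2
\end{equation}
with a time-independent three-metric $dl^2$. Near a point where some $U_J$ is
nonzero, this applies to $T_J$. Equations (\ref{codazzi}) then give
$U_I = C_I/a^4$ for all $I$.

Assume that $(\lambda_1, C_1) \ne (\lambda_2, C_2)$ and that $a(t)$ is not
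constant. For the metric (\ref{warped}), Eqs.~(\ref{g2}) and (\ref{g3}) read
\begin{equation}
\epsilon_I \left( \alpha_I k_I + v_I v_I \right) = \frac{\ddot a}{a} - \lambda_I
+ \frac{C_I}{a^4} \, , \qquad v^I_j k^I_{ik} = v^I_k k^I_{ij} \, .
\end{equation}
At some instant, the right-hand side of the first equation is nonzero for
$I = 1$ or $I = 2$. If $v_I$ were nonzero, the second equation would give
$k_I \propto v_I v_I$, and the left-hand side of the first would have rank at
most one. So $v_I = 0$ and $k_I^\circ = 0$ on that slice. By (\ref{g1}),
$\Omega^\circ = 0$ there, and $dl^2$ has constant curvature by Schur's theorem.

The brane is therefore an FRW universe. Equation (\ref{g1}) now gives
$\adj k_I = \epsilon_I (\chi - \mu_I)$ for all $I$ and $t$, so that
$k_I^\circ = 0$ wherever $\chi \ne \mu_I$. We recover Eq.~(\ref{svg}) with
$U_I = C_I/a^4$, and the symmetry assumed in Ref.~\refcite{SVG} comes out as a
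consequence.

\subsection{Vanishing bulk Weyl tensors and $\Lambda_1 \ne \Lambda_2$}

If all bulk spaces have constant curvature, then $r = 1$, $b_I = 0$ and
$\tilde h = h$. For any matter, Eq.~(\ref{structure}) gives
\begin{equation} \label{vac}
{\rm Riem} = h \wedge (X h + 2Q) \, , \qquad \rank Q \le 1 \, ,
\end{equation}
so that the brane is conformally flat. At a point where $X = \lambda_I$, we have
$Q = 0$ and ${\rm Riem} = \lambda_I h \wedge h$. We leave such points aside.
Elsewhere, $K_I = \xi_I h + \epsilon_I Q/\xi_I$ and
$G_{ab} = - 3X h_{ab} + 2 (Q_{ab} - Q^c{}_c h_{ab})$. Equation (\ref{brane})
then becomes the closed tensor equation
\begin{equation} \label{closed}
\tfrac13 F'(X) \left( G_{ab} + 3X h_{ab} \right) = \tau_{ab} + F(X)\, h_{ab} \, ,
\end{equation}
where
\begin{equation}
F(X) = 3m^2 X - \sigma - 3 \sum_I \zeta_I M_I^3
\left[ \epsilon_I (X - \lambda_I) \right]^{1/2}
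\end{equation}
and $\zeta_I$ is now the sign of $\epsilon_I \xi_I$.

The function $X$ is continuous, being an eigenvalue of multiplicity at least
three of the smooth tensor $P = Xh + 2Q$. Where $Q \ne 0$, it is a simple root
$y = X$ of a component of $(P - yh) \wedge (P - yh)$, and is therefore smooth.
By the Bianchi identity, $P$ is a Codazzi tensor. Write $Q = \pm \ell\ell$ and
restrict the Codazzi equation to the kernel of $\ell$. The derivatives of $Q$
drop out, while $h$ has rank at least two on this kernel. Hence
\begin{equation} \label{dX}
D_a X \propto \ell_a \, .
\end{equation}

Conversely, take any metric satisfying (\ref{vac}) with $X$ smooth and
$\epsilon_I (X - \lambda_I) > 0$. The tensors
$K_I = \xi_I h + \epsilon_I Q/\xi_I$ satisfy the Gauss equations. They also
satisfy the Codazzi equations, since
$D_{[a} K^I_{b]c} = - D_{[a} X\, Q_{b]c}/(2 \xi_I^3) = 0$. By the fundamental
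theorem on hypersurfaces, the metric embeds locally in all $N$ spaces. Thus
Eqs.~(\ref{vac}) and (\ref{closed}) are necessary and sufficient for a junction.

They can be solved in closed form. On an open set with $Q = 0$, the brane has
constant curvature. Where $Q \ne 0$, write $h = \omega^{-2} \eta$ with $\eta$
the Minkowski metric, used below for all contractions. The formula for the
curvature of a conformally flat metric turns (\ref{vac}) into
\begin{equation} \label{hess}
\partial_a \partial_b \omega = 2 Z \eta_{ab} + \omega Q_{ab} \, , \qquad
X = 4 Z \omega - (\partial \omega)^2 \, ,
\end{equation}
where the second equation defines $Z$. A Hessian is a Codazzi tensor of $\eta$,
so the argument leading to (\ref{dX}) gives $dZ \propto \ell$. Put
$V_a = \frac12 \partial_a \omega - Z x_a$ and $A = \omega - 2 V_a x^a - Z x^2$.
Then
\begin{equation} \label{env}
dV_a + x_a\, dZ = \tfrac12 \omega\, Q_{ab}\, dx^b \, , \qquad
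dA + 2 x^a dV_a + x^2 dZ = 0 \, .
\end{equation}
The map $x \mapsto (A, V_a, Z)$ thus has rank one, and its image is locally a
curve with some parameter $z$. By (\ref{env}), the general solution is
\begin{equation} \label{general}
\omega = A(z) + 2 V_a(z)\, x^a + Z(z)\, x^2 \, , \qquad
A' + 2 V'_a x^a + Z' x^2 = 0 \, ,
\end{equation}
with $X = 4 (AZ - V_a V^a)$. The second equation in (\ref{general}) determines
$z(x)$. Differentiation gives
$\omega Q = - (A'' + 2 V''_a x^a + Z'' x^2)\, dz\, dz$, so every curve yields a
solution of (\ref{vac}) wherever $\omega$ and this bracket are nonzero. The
solution depends on five arbitrary functions of one variable, and $dz$ may be
timelike, spacelike or null.

In the timelike case, $Q = q\, uu$, these are the conformally flat perfect-fluid
metrics of Stephani.\cite{Stephani} Equation (\ref{closed}) gives
\begin{equation} \label{fluid}
\rho = F(\chi) \, , \qquad \rho + p = \tfrac23 F'(\chi)\, q \, ,
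\qquad \chi = X \, .
\end{equation}
So Eq.~(\ref{svg}) holds exactly, although the universe is in general
inhomogeneous.

Suppose, finally, that the matter is a perfect fluid with $\rho + p \ne 0$ and
$p = p(\rho)$. Then (\ref{closed}) forces $F' \ne 0$ and $Q = q\, uu$ with
$q \ne 0$. Equations (\ref{codazzi}) and (\ref{fluid}) give successively
$D_i \chi = D_i \rho = D_i p = D_i q = 0$. The metric has the form
(\ref{warped}) with $\Omega^\circ = 0$, and the brane is an FRW universe.

This case also shows why critical pressures must be excluded in (\ref{main}).
They are the values of $-F$ at the zeros of $F'$. Let $X_* \ne 0$ be such a
zero, and take the static universe with spatial curvature $X_*$, for which
$Q = X_* uu$. By (\ref{closed}), $\tau = - F(X_*)\, h$, so that $\delta = 0$ for
every observer. Yet a moving observer finds $s_I \ne 0$.

\subsection{$\Lambda_1 = \Lambda_2$ and $M_1 = M_2$}

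Condition (\ref{asym}) cannot be omitted. Take the $Z_2$-symmetric model with
$m \ne 0$, bulk Planck mass $M$ and two Minkowski bulk spaces. Let the brane be
the product of a line and a two-sphere of radius $a(t)$, where $t$ is the proper
time, and retain the exterior on both sides. Then
\begin{equation}
K^a{}_b = {\rm diag}\, (\alpha, k, k, 0) \, , \qquad
k = \frac{\sqrt{1 + \dot a^2}}{a} \, , \qquad \alpha = \frac{d (ak)}{da} \, ,
\end{equation}
so that $\Omega = {\rm diag}\, (0, 0, k^2)$ and
${\mathcal E} = {\rm diag}\, (\alpha k, \alpha k, 0)$. By (\ref{j2}), the matter
is a perfect fluid if $\alpha + k = \gamma \equiv 2M^3/m^2$. This is solved by
$k = \gamma/2 + {\rm const}/a^2$, which gives an expanding solution for large
$a$. Equations (\ref{j0}) and (\ref{j3}) yield
\begin{equation}
\rho + \sigma = m^2 k^2 - 4 M^3 k \, , \qquad
p - \sigma = m^2 \left( k^2 - \gamma k + \gamma^2 \right) .
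\end{equation}
Here $\delta = 0$, $U_I = 0$ and $\chi = k^2/3$. Equation (\ref{svg}) would
require $\rho + \sigma = m^2 k^2 - \sqrt3\, (\zeta_1 + \zeta_2) M^3 k$, which is
false on every branch. The failure occurs for a continuous range of pressures.

\subsection{$m = 0$, $M_1 = M_2$ and $\epsilon_1 = \epsilon_2 = +1$}

The order $\delta^2$ in (\ref{main}) cannot be improved. Take $N = 2$, unequal
negative $\lambda_1$ and $\lambda_2$, and a flat brane with constant diagonal
extrinsic curvatures
\begin{equation}
\beta_I = - \sqrt{- \lambda_I} \, , \qquad k_1^\circ = - k_2^\circ \, , \qquad
\alpha_I = \beta_I + \frac{s}{\beta_I} \, , \qquad
s = \tfrac16 |k_1^\circ|^2 \, .
\end{equation}
These data satisfy the constraints
$(K^a{}_a)^2 - K_{ab} K^{ab} = - 12 \lambda_I$. For a diagonal metric depending
only on the distance from the brane, the remaining Einstein equations are
ordinary differential equations, so both bulk spaces exist near the brane. By
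(\ref{j1}) and (\ref{j2}), the matter is a perfect fluid.

The Gauss equations give $\chi = 0$, $U_1 = U_2 = s$, and $\delta$ of exact
order $\sqrt s$ as $s \to 0$. For small $s$, the states form a compact regular
set, because (\ref{crit1}) would require $\xi_1 = - \xi_2$ and hence
$\mu_1 = \mu_2$. The true density is given by
$\rho + \sigma = 3M_1^3 \sum_I (- \lambda_I)^{1/2}$, whereas (\ref{svg}) gives
$3M_1^3 \sum_I (- \lambda_I - s)^{1/2}$. The difference is of exact order
$\delta^2$.

\section{Conclusion}

We have extended the cosmological equation of Ref.~\refcite{SVG} to multivolume
junctions with no symmetry. For unequal bulk spaces and regular states, it holds
at each point in the form (\ref{main}), with a correction of definite sign under
each square root. The correction is quadratic in the anisotropy of the bulk Weyl
tensors and of matter. This order is optimal, and neither the asymmetry nor the
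exclusion of critical pressures can be dropped. For bulk spaces of different
constant curvature, the theory reduces to the closed system (\ref{vac}),
(\ref{closed}), with general solution (\ref{general}).

The constant in the estimate was computed only in the situation of
Sec.~\ref{sec:explicit}. For a general bulk, the functions $U_I$ and $\delta$
must still be found from the five-dimensional equations. When the bulk Weyl
tensors are pointwise isotropic and not all zero, this is not necessary: a
nonstatic asymmetric brane is then an FRW universe with $U_I = C_I/a^4$.

\end{document}
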